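\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\ti}{\tilde}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\epsilon}
\newcommand{\bdss}{\bar\delta_{\rm ss}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\slo}{sl}
\DeclareMathOperator{\CH}{CH}
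\begin{document}

\title{Changing polarization in Ringel--Hall algebras.\\
The sharp range of finiteness in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E,\ti E$ be ample line bundles on a projective scheme $P$ of dimension $m$, over an algebraically closed field of any characteristic. Joyce's transformation law expresses the stack of $\ti E$-semistable sheaves in a given class as a sum of products of stacks of $E$-semistable sheaves. He proved that the sum converges, and that it is finite on smooth surfaces.

We prove that for irreducible $P$ the sum is finite whenever $E$ and $\ti E$ are proportional to within a factor less than $(1+\sqrt{m+1})^2/(m-2)$. For every $m\ge 3$ this constant is the best possible, even for smooth toric varieties. For sheaves of dimension $d$ on arbitrary projective schemes the best constant is $(1+\sqrt{d+2})^2/(d-1)$. It follows that any two polarizations of any projective scheme are related by a finite formula, and that Joyce's algebras and Lie algebras of semistable sheaves do not depend on the polarization.
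\end{abstract}

\section{Introduction}
\label{s1}

The main theorem of Joyce \cite[Th.~5.2]{Joy4} describes how semistable objects in an abelian category change with the stability condition. Take the category of coherent sheaves on a projective scheme $P$, and let $\tau,\ti\tau$ be Gieseker or slope stability for ample line bundles $E,\ti E$. In the Ringel--Hall algebra of stack functions the theorem gives
\begin{equation}
\bdss^\al(\ti\tau)=\sum_{n\ge1}\ \sum_{\al_1+\cdots+\al_n=\al}
S(\al_1,\ldots,\al_n;\tau,\ti\tau)\,
\bdss^{\al_1}(\tau)*\cdots*\bdss^{\al_n}(\tau),
\label{eq:law}
\end{equation}
with explicit coefficients $S(\cdots)\in\{0,\pm1\}$.

The theorem only asserts that the sum is finite over each bounded family of sheaves. The transformation laws for numerical invariants in \cite[\S 6]{Joy4}, and for Donaldson--Thomas invariants in Joyce and Song \cite[\S 5.4]{JoSo}, need the whole sum to be finite. This is called {\it global finiteness}. It is proved for smooth surfaces in \cite[Th.~5.9]{Joy4}, from the Bogomolov inequality and the Hodge Index Theorem. In higher dimensions it is left open, and \cite[\S 5.1]{Joy4} announces without proof that $\tau$ and $\ti\tau$ can be joined by a chain of globally finite changes.

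Our purpose is to find the range in which \eqref{eq:law} is finite, in all dimensions. Let $\rho(E,\ti E)$ be the infimum of $b/a$ over $a,b>0$ such that $\ti E-aE$ and $bE-\ti E$ are ample, and put
\begin{equation}
\rho_d=\frac{(1+\sqrt{d+2}\,)^2}{d-1}\quad\text{for $d\ge2$,}\qquad \rho_0=\rho_1=\infty.
\label{eq:rho}
\end{equation}
Thus $\rho_2=9$ and $\rho_3=3+\sqrt5$, and $\rho_d=1+2/\sqrt d+O(1/d)$ decreases to 1. We show that \eqref{eq:law} is finite for all classes of dimension $d$ if $\rho(E,\ti E)<\rho_d$. If $P$ is irreducible of dimension $m$, it is finite for {\it all\/} classes if $\rho(E,\ti E)<\rho_{m-1}$. For $m=2$ this is no condition, so Joyce's result is the first case. Neither constant can be increased, in any dimension. Joyce's announcement is a corollary.

The proof rests on an inequality of Bogomolov type for semistable pure sheaves, Theorem \ref{thm:bog}, whose leading term is the product of the $E$-slope and the $\ti E$-degree. We use this product because its sum over $\al_1,\ldots,\al_n$ is controlled by the condition $S(\cdots)\ne0$. The constant $\rho_d$ comes from a single identity between binary quadratic forms, Lemma \ref{lem:square}, which yields both the inequality and the examples.

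Variation of polarization has been studied by Yoshioka \cite{Yosh} on surfaces, and by Greb, Ross and Toma \cite{GRT} and Pavel, Ross and Toma \cite{PRT1} in higher dimensions. These papers bound the semistable sheaves of a {\it fixed\/} class as the polarization moves, whereas in \eqref{eq:law} only the sum of the classes is fixed. The idea of pairing the discriminant with a class other than a power of the polarization appears in Langer \cite{Lan1} and is developed in \cite{PRT2}. For other Bogomolov inequalities on singular spaces see \cite{Lan3,LiMa}. We deduce ours from Langer's theorem on smooth varieties \cite{Lan1}, using the projection method of Simpson and Le Potier (see \cite{Lan2}) and de Jong's alterations \cite{deJo}.

Section \ref{s2} recalls what we need from the literature. Section \ref{s3} states the results and proves finiteness, \S\ref{s4} constructs the examples, and \S\ref{s5} records two questions that we do not settle.

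\section{Background material}
\label{s2}

Throughout, $\K$ is an algebraically closed field of arbitrary characteristic and $P$ is a projective $\K$-scheme of dimension $m$. Varieties are integral.

\subsection{Stability conditions and the transformation law}
\label{s21}

Put $\A=\coh(P)$. Let $K(\A)$ be the quotient of $K_0(\A)$ by the classes $\beta$ with $\chi(F\otimes\beta)=0$ for all vector bundles $F$. For smooth $P$ this is the numerical Grothendieck group. The class of a sheaf determines all its Hilbert polynomials and is locally constant in flat families, so a bounded family of sheaves has finitely many classes. Write $C(\A)$ for the set of classes of nonzero sheaves, and $\dim\al$ for the dimension of the support of a sheaf in class $\al$.

Order monic polynomials by declaring $p\le p'$ if $\deg p>\deg p'$, or if the degrees agree and $p(t)\le p'(t)$ for $t\gg0$. Given an ample line bundle $E$, {\it Gieseker stability\/} sends $\al\in C(\A)$ to its Hilbert polynomial divided by the leading coefficient, and {\it slope stability\/} keeps the top two terms of this polynomial \cite[Ex.s 4.16--4.17]{Joy3}. We say $\tau$ is {\it defined by\/} $E$ if it is one of these two. Semistability has its usual meaning, and includes purity. Replacing $E$ by a power changes no inequality between values of $\tau$.

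\begin{dfn}
\label{dfn:S}
Let $\tau,\ti\tau$ be defined by $E,\ti E$, and let $\al_1,\ldots,\al_n\in C(\A)$. For $1\le i<n$ consider the conditions
\begin{itemize}
\item[(a)] $\tau(\al_i)\le\tau(\al_{i+1})$ and $\ti\tau(\al_1+\cdots+\al_i)>\ti\tau(\al_{i+1}+\cdots+\al_n)$;
\item[(b)] $\tau(\al_i)>\tau(\al_{i+1})$ and $\ti\tau(\al_1+\cdots+\al_i)\le\ti\tau(\al_{i+1}+\cdots+\al_n)$.
\end{itemize}
As in \cite[Def.~4.2]{Joy4}, $S(\al_1,\ldots,\al_n;\tau,\ti\tau)$ is zero unless every $i$ satisfies (a) or (b). In that case it is $(-1)^k$, where (a) occurs $k$ times.

We say the change from $\tau$ to $\ti\tau$ is {\it finite in class\/} $\al$ if only finitely many tuples $(\al_1,\ldots,\al_n)$ of classes of $\tau$-semistable sheaves have sum $\al$ and $S(\cdots)\ne0$. It is {\it globally finite\/} \cite[Def.~5.1]{Joy4} if it is finite in every class.
\end{dfn}

The next theorem collects \cite[Th.~4.6, Th.~5.2, Cor.~5.5 \& Prop.~5.7]{Joy4}. The algebras in (iii) are defined in \cite[\S 3.5]{Joy4}. Statements about constructible functions, as opposed to stack functions, require characteristic zero.

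\begin{thm}
\label{thm:joyce}
Let $\tau,\ti\tau$ be defined by ample line bundles on $P$.
\begin{itemize}
\item[\rm(i)] If $S(\al_1,\ldots,\al_n;\tau,\ti\tau)\ne0$, there is $l$ with $\tau(\al_i)\le\tau(\al_l)$ for all $i$ and $\ti\tau(\al_l)\le\ti\tau(\al_1+\cdots+\al_n)$.
\item[\rm(ii)] Equation \eqref{eq:law} and the five other identities of\/ {\rm\cite[Th.~5.2]{Joy4}} hold as convergent sums. They are finite sums if the change is globally finite.
\item[\rm(iii)] If the changes in both directions are globally finite, then the algebras $\mathcal H^{\rm pa},\mathcal H^{\rm to},\bar{\mathcal H}^{\rm pa},\bar{\mathcal H}^{\rm to}$ and Lie algebras $\mathcal L^{\rm pa},\mathcal L^{\rm to},\bar{\mathcal L}^{\rm pa},\bar{\mathcal L}^{\rm to}$ are the same for $\tau$ and $\ti\tau$.
\end{itemize}
\end{thm}

\subsection{Intersection numbers and slopes}
\label{s22}

For a sheaf $X$ on $P$ and a real polynomial $\Om$ in the two symbols $E,\ti E$, define $\br{\Om,X}\in\R$ by linearity in $\Om$ and the identity
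\[
\chi(X\otimes E^a\otimes\ti E^b)=\sum_{i\ge0}\frac1{i!}\br{(aE+b\ti E)^i,X}.
\]
This is additive on $K(\A)$, and $\br{\Om,X\otimes E^a}=\br{\Om e^{aE},X}$. Let $\Om$ be homogeneous. Then $\br{\Om,X}$ vanishes if $\deg\Om>\dim X$, and is the degree of $\Om$ on the support cycle of $X$ if $\deg\Om=\dim X$. For $f:Y\to P$ with $Y$ smooth and projective, Riemann--Roch gives
\begin{equation}
\br{\Om,Rf_*G}=\int_Yf^*\Om\cdot\ch(G)\td(Y).
\label{eq:RR}
\end{equation}

Let $H,\ti H$ be positive rational multiples of $E,\ti E$. For $\dim X=d\ge1$ put
\[
r(X)=\br{H^d,X},\qquad \mu(X)=\br{H^{d-1},X}/r(X),
\]
and define $\ti r,\ti\mu$ in the same way from $\ti H$. Among classes of dimension $d$, $\mu(\al)<\mu(\beta)$ implies $\tau(\al)<\tau(\beta)$. In particular $\tau$-semistable sheaves are $\mu$-semistable.

We use the {\it Hodge Index Theorem\/} in the following form. If $D_1,\ldots,D_{d-2}$ are nef classes on a projective variety $Y$ of dimension $d$, then the quadratic form $L^2D_1\cdots D_{d-2}$ on $N^1(Y)_\R$ has at most one positive eigenvalue.

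\subsection{Results on semistable sheaves}
\label{s23}

We need two theorems of Langer \cite[Th.s 4.4 \& 3.4]{Lan1}, valid in all characteristics. Write $\Delta=\ch_1^2-2\ch_0\ch_2$.

\begin{thm}
\label{thm:bdd}
The pure sheaves on $P$ with a given Hilbert polynomial, and with a given upper bound for $\mu$ on their nonzero subsheaves, form a bounded family.
\end{thm}

\begin{thm}
\label{thm:langer}
Let $Y$ be a smooth projective variety of dimension $d\ge2$, and $R$ an ample divisor with $T_Y(R)$ globally generated. Let $D_1,\ldots,D_{d-1}$ be nef divisors, put $\La=D_2\cdots D_{d-1}$, and assume $D_1^2\La>0$. Set $\beta_n=0$ in characteristic zero, and $\beta_n=\bigl(\frac{n(n-1)}{p-1}RD_1\La\bigr)^2$ in characteristic $p$. If $G$ is torsion-free of rank $n$ and
\[
(D_1^2\La)(\Delta(G)\La)+\beta_n<0,
\]
then $G$ has a nonzero subsheaf $G'$ for which $\xi=c_1(G')/\rk G'-c_1(G)/n$ satisfies $\xi^2\La>0$ and $\xi D_1\La\ge0$.
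\end{thm}

Suppose $Y$ is a smooth projective variety of dimension $d$, $h:Y\to\PP^d$ is surjective, and $H=h^*\cO(1)$. For torsion-free $G$ on $Y$, or on $\PP^d$ itself, write $\slo(G)=c_1(G)H^{d-1}/(\rk G\cdot H^d)$. Write $\slo_{\max}(G)$ for the largest slope of a subsheaf. If $V$ is torsion-free on $\PP^d$ and $W=h^*V/\text{torsion}$, then
\begin{equation}
\slo(W)=\slo(V)\quad\text{and}\quad\slo_{\max}(W)=\slo_{\max}(V).
\label{eq:pull}
\end{equation}
Indeed, slopes ignore everything over a subset of $\PP^d$ of codimension two, and $h$ is finite away from such a subset. Separable finite pullback preserves semistability \cite[Lem.~3.2.2]{HuLe}. So does Frobenius pullback on $\PP^d$, by Mehta and Ramanathan \cite[Th.~2.1]{MeRa}. Every finite cover is dominated by a composite of these two kinds.

\section{Finiteness of the transformation law}
\label{s3}

\subsection{Basic definitions and main results}
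\label{s31}

\begin{dfn}
\label{dfn:rho}
For ample $\Q$-line bundles $E,\ti E$ on $P$, written additively, set
\[
\rho(E,\ti E)=\inf\bigl\{b/a:a,b>0,\ \text{$\ti E-aE$ and $bE-\ti E$ are ample}\bigr\}.
\]
This is symmetric, and unchanged by rescaling either argument. Its logarithm is the distance in Hilbert's projective metric on the ample cone.

Let $\la>\rho(E,\ti E)$ be rational, with $\la>1$. Take $H$ to be a very ample multiple of $E$. There is a rational multiple $\ti H$ of $\ti E$ for which $A=(\la H-\ti H)/(\la-1)$ and $B=(\ti H-H)/(\la-1)$ are ample. Then
\begin{equation}
H=A+B,\qquad \ti H=A+\la B.
\label{eq:AB}
\end{equation}
\end{dfn}

Our main result is the following pair of theorems, with $\rho_d$ as in \eqref{eq:rho}.

\begin{thm}
\label{thm:main}
Let $P$ be a projective $\K$-scheme of dimension $m$, let $\tau,\ti\tau$ be defined by ample line bundles $E,\ti E$, and let $\al\in C(\A)$ have dimension $d$. The change from $\tau$ to $\ti\tau$ is finite in class $\al$ if either
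\begin{itemize}
\item[\rm(a)] $\rho(E,\ti E)<\rho_d$; or
\item[\rm(b)] $P$ is irreducible, $d=m\ge2$, and $\rho(E,\ti E)<\rho_{m-1}$.
\end{itemize}
Hence the changes between $\tau$ and $\ti\tau$ are globally finite if $\rho(E,\ti E)<\rho_m$, or if $P$ is irreducible, $m\ge2$ and $\rho(E,\ti E)<\rho_{m-1}$. All six identities of\/ {\rm\cite[Th.~5.2]{Joy4}} are then finite sums.
\end{thm}

\begin{thm}
\label{thm:sharp}
Let $m\ge3$, and let $\la>\rho_{m-1}$ be rational. Over any $\K$ there are a smooth projective toric variety $P$ of dimension $m$, ample line bundles $E,\ti E$ with $\rho(E,\ti E)\le\la$, and a class $\al$ of dimension $m-1$, such that for any $\tau,\ti\tau$ defined by $E,\ti E$ the change from $\tau$ to $\ti\tau$ is not finite in class $\al$.
\end{thm}

So $\rho_d$ is optimal in Theorem \ref{thm:main}(a) for every $d\ge2$. Also $\rho_{m-1}$ is the exact threshold for global finiteness on $m$-dimensional varieties, whether or not we require them to be smooth. Beyond the threshold one can still reach a finite formula in several steps.

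\begin{cor}
\label{cor:all}
Let $\tau,\ti\tau$ be defined by arbitrary ample line bundles on a projective $\K$-scheme $P$. Then each $\bdss^\al(\ti\tau)$ is a finite integral linear combination of products of the $\bdss^\beta(\tau)$. If $\rho(E,\ti E)<\rho_m^{\,k}$, it is obtained by composing $k$ finite laws \eqref{eq:law}, through polarizations independent of $\al$. The eight algebras and Lie algebras of Theorem \ref{thm:joyce}{\rm(iii)} depend only on $P$.
\end{cor}

\begin{proof}
Choose $\la<\rho_m^{\,k}$ in Definition \ref{dfn:rho}, and rational numbers $1=t_0<\cdots<t_k=\la$ with $t_i/t_{i-1}<\rho_m$. Then $\rho(A+t_{i-1}B,A+t_iB)\le t_i/t_{i-1}$. Apply Theorems \ref{thm:main} and \ref{thm:joyce} to each consecutive pair.
\end{proof}

We prove Theorem \ref{thm:main} in \S\ref{s32}--\S\ref{s36}, and Theorem \ref{thm:sharp} in \S\ref{s4}. Until \S\ref{s36} we assume $d\ge2$.

\subsection{Comparison with products of projective spaces}
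\label{s32}

We start with a form of the Castelnuovo--Severi inequality \cite[Ex.~V.1.9]{Hart}.

\begin{lem}
\label{lem:CS}
Let $b$ be a real symmetric bilinear form with at most one positive eigenvalue. If $b(A,A)\ge0$, $b(B,B)\ge0$ and $b(A,B)>0$, then $b(A,B)\,b(D,D)\le2\,b(A,D)\,b(B,D)$ for all $D$.
\end{lem}

\begin{proof}
In the Gram matrix of $A,B,D$, replace the first two diagonal entries by zero. This subtracts a positive semidefinite matrix, so there is still at most one positive eigenvalue. The upper left $2\times2$ block accounts for one. So its Schur complement $b(D,D)-2b(A,D)b(B,D)/b(A,B)$ is not positive.
\end{proof}

Given a polynomial $\La=\sum_{k=0}^{d-2}c_kA^{d-2-k}B^k$, put $c_k=0$ for other $k$ and define
\[
C_j(x,y)=c_jx^2+2c_{j-1}xy+c_{j-2}y^2,\qquad 0\le j\le d.
\]
If $A,B$ are the hyperplane classes on $\PP^{d-j}\times\PP^j$, this is $(xA+yB)^2\La$. For any numbers $s_j,x_j,y_j$ we have
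\begin{equation}
\begin{gathered}
\textstyle\sum_{j=0}^ds_jC_j(x_j,y_j)=\sum_{k=0}^{d-2}c_kq_k,\\
\text{where}\quad q_k=s_kx_k^2+2s_{k+1}x_{k+1}y_{k+1}+s_{k+2}y_{k+2}^2.
\end{gathered}
\label{eq:q}
\end{equation}
The next lemma compares a divisor class on any variety with a collection of classes of the same slope on the $\PP^{d-j}\times\PP^j$.

\begin{lem}
\label{lem:compare}
Let $A,B$ be nef classes on a projective variety $Y$ of dimension $d$, with $s_j=A^{d-j}B^j>0$ for $0\le j\le d$, and put $H=A+B$. For $L\in N^1(Y)_\R$ write
\[
l_k=LA^{d-1-k}B^k,\qquad\textstyle\|L\|^2=\sum_{k=0}^{d-1}l_k^2,\qquad u=LH^{d-1}/H^d.
\]
There are real numbers $x_j,y_j$ for $0\le j\le d$, with $y_0=x_d=0$, such that
\begin{gather}
(d-j)x_j+jy_j=du,\qquad l_k=s_kx_k+s_{k+1}y_{k+1},
\label{eq:xy}\\
\textstyle\|L\|^2\le H^d\sum_js_j(x_j^2+y_j^2),
\label{eq:norm}\\
\textstyle L^2\La\le\sum_js_jC_j(x_j,y_j)\quad\text{whenever all $c_k\ge0$.}
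\label{eq:compare}
\end{gather}
\end{lem}

\begin{proof}
Starting from $x_0=u$, equations \eqref{eq:xy} determine $y_1,x_1,y_2,\ldots,x_{d-1},y_d$ in turn. Only the first equation for $j=d$ is left over. It follows from the others, since
\[
u\sum_j\binom djs_j=LH^{d-1}=\sum_k\binom{d-1}kl_k=\sum_j\binom djs_j\frac{(d-j)x_j+jy_j}d.
\]
By Cauchy--Schwarz $l_k^2\le(s_k+s_{k+1})(s_kx_k^2+s_{k+1}y_{k+1}^2)$, which gives \eqref{eq:norm}.

For \eqref{eq:compare}, fix $k$ and let $b$ be the intersection form against $A^{d-2-k}B^k$. Put $D=L-x_kA-y_{k+2}B$. Then $b(A,B)=s_{k+1}$, and \eqref{eq:xy} gives
\[
b(A,D)=s_{k+1}(y_{k+1}-y_{k+2}),\qquad b(B,D)=s_{k+1}(x_{k+1}-x_k).
\]
By Lemma \ref{lem:CS}, $b(D,D)\le2s_{k+1}(y_{k+1}-y_{k+2})(x_{k+1}-x_k)$. Expanding $b(L,L)$, this becomes $b(L,L)\le q_k$. Now use \eqref{eq:q}.
\end{proof}

For $\la>1$ and $0\le j\le d$, write $i=d-j$ and define
\[
M_j(x,y)=\binom dj\frac{\la^{j-1}}{d^2}(ix+jy)(\la ix+jy).
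\]
With $H,\ti H$ as in \eqref{eq:AB}, this is the value of $(LH^{d-1})(L\ti H^{d-1})/H^d$ for $L=xA+yB$ on $\PP^{d-j}\times\PP^j$. In Lemma \ref{lem:compare}, equations \eqref{eq:xy} give
\begin{equation}
u\cdot L\ti H^{d-1}=\textstyle\sum_js_jM_j(x_j,y_j).
\label{eq:M}
\end{equation}

\begin{lem}
\label{lem:square}
Let $C_j$ be the forms attached to
\begin{equation}
\La_0=(A+\la B)^{d-3}\bigl(A+\tfrac{2\la}dB\bigr),
\label{eq:La0}
\end{equation}
where $\La_0=1$ if $d=2$. Put $\sigma=\frac12\bigl((d-1)\la-d-3\bigr)$. Then
\begin{equation}
M_j-C_j=\binom dj\frac{j\la^{j-2}}{d^2(d-1)}
\Bigl[\bigl(\la ix+(j+\sigma)y\bigr)^2+(d+2-\sigma^2)y^2\Bigr].
\label{eq:square}
\end{equation}
If $1<\la<\rho_d$ then $\sigma^2<d+2$. If $\la>\rho_d$ then $\sigma>\sqrt{d+2}$.
\end{lem}

\begin{proof}
The coefficients of $\La_0$ are $c_k=\frac{d-k}d\binom{d-2}k\la^k$. After division by $\binom dj\la^{j-2}/\bigl(d^2(d-1)\bigr)$, the forms $M_j$ and $C_j$ become
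\begin{gather*}
(d-1)\la\bigl(\la i^2x^2+(\la+1)ijxy+j^2y^2\bigr),\\
\la^2i^2(i-1)x^2+2\la ij(i+1)xy+j(j-1)(i+2)y^2.
\end{gather*}
As $(d-1)\la=2\sigma+d+3$, their difference is
\[
j\bigl(\la^2i^2x^2+2\la i(j+\sigma)xy+(j^2+2\sigma j+d+2)y^2\bigr),
\]
which proves \eqref{eq:square}. Finally $\sigma$ increases with $\la$. It equals $-2$ at $\la=1$ and $\sqrt{d+2}$ at $\la=\rho_d$.
\end{proof}

\subsection{An inequality for divisor classes}
\label{s33}

Suppose Theorem \ref{thm:main}(a) or (b) applies. Fix $H,\ti H,A,B$ as in Definition \ref{dfn:rho}, with $\la<\rho_d$ in case (a) and $\la<\rho_{d-1}$ in case (b). A {\it test map\/} is a morphism $f:Y\to P$ from a projective variety of dimension $d$ which is generically finite onto its image. We keep the names $A,B,H,\ti H$ for the pullbacks to $Y$. They are nef and all $s_j$ are positive, so Lemma \ref{lem:compare} applies.

\begin{prop}
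\label{prop:div}
Let $\mathcal F$ be the collection of all test maps in case {\rm(a)}, and any finite set of test maps in case {\rm(b)}. There are $\ep>0$ and a positive multiple $\La$ of a product of $d-2$ ample rational combinations of $A,B$, such that
\begin{equation}
(H^d)(L^2\La)+\ep\|L\|^2\le(LH^{d-1})(L\ti H^{d-1})
\label{eq:star}
\end{equation}
for every $f:Y\to P$ in $\mathcal F$ and every $L\in N^1(Y)_\R$.
\end{prop}

\begin{proof}
{\bf Case (a).} Take $C_j$ from Lemma \ref{lem:square}. By \eqref{eq:square}, $M_j-C_j$ is positive definite for $0<j<d$, and is a positive multiple of $y^2$ for $j=d$. Also $M_0=C_0=x^2$. Recall that $y_0=x_d=0$. So there are small $\eta,\ep>0$, depending only on $d$ and $\la$, with
\[
(1-\eta)C_j(x_j,y_j)+\ep(x_j^2+y_j^2)\le M_j(x_j,y_j)\quad\text{for all $j$.}
\]
Multiply by $s_jH^d$ and sum. Equations \eqref{eq:norm}--\eqref{eq:M} give \eqref{eq:star} for $\La=(1-\eta)\La_0$.

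{\bf Case (b).} All test maps now dominate $P$, so a single test map $Y\to P$ factors through every member of $\mathcal F$. Pullback by a map of degree $e$ multiplies each term of \eqref{eq:star} by $e^2$. It is therefore enough to treat this one $Y$.

Consider $\La_1=(A+tB)^{d-2}$ with $t>0$. For $0<j<d$ and $i=d-j$, the value of its form $C_j$ at $(1/i,-1/j)$ is a positive multiple of
\begin{equation}
(t-1)^2-\frac{t^2}i-\frac1j\le(t-1)^2-\frac{(t+1)^2}d.
\label{eq:t}
\end{equation}
The right hand side is negative if $\omega^{-1}<t<\omega$, where $\omega=(\sqrt d+1)/(\sqrt d-1)$. If $d=2$ the left hand side is negative for every $t>0$. For such $t$, Lemma \ref{lem:compare} with $u=0$ gives $\eta>0$ with
\begin{equation}
L^2\La_1\le-2\eta\|L\|^2
\label{eq:neg}
\end{equation}
whenever $LH^{d-1}=0$. Replacing $B$ by $\la B$ changes $t$ to $t/\la$, and $\|\cdot\|$ to an equivalent seminorm. So if $t/\la$ is in the same range then, after decreasing $\eta$, \eqref{eq:neg} also holds whenever $L\ti H^{d-1}=0$. For $d\ge3$ we have
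\[
(1+\sqrt{d+1})(\sqrt d-1)<d-\tfrac12\le(\sqrt d+1)\sqrt{d-2},
\]
so $\la<\rho_{d-1}<\omega^2$. Hence a rational $t$ near $\sqrt\la$ satisfies both requirements.

Let $b$ be the symmetric bilinear form with $b(L,L)=L^2\La_1+\eta\|L\|^2$, and let $n(L)=LH^{d-1}$. Then $b(H,H)>0$, and $b(L,L)\le-\eta\|L\|^2$ on $\ker n$. So $b$ has exactly one positive eigenvalue. The radical of $b$ lies in $\ker n$, since otherwise we could move $H$ into $\ker n$ without changing $b(H,H)$. Thus $n=b(N,\cdot)$ for some $N$.

We claim $b(N,N)>0$. If $b(N,N)<0$, then $b$ is negative semidefinite on $\R N\oplus\ker n$, which is the whole space. If $b(N,N)=0$, then $N\in\ker n$, so $\|N\|=0$. This forces $b(N,H)=0$, whereas $b(N,H)=H^d$. The claim follows.

In the same way $L\ti H^{d-1}=b(\ti N,L)$ with $b(\ti N,\ti N)>0$. Both $N$ and $\ti N$ pair positively with $H$. They therefore lie in the same component of the positive cone, and $\gamma=\frac12b(N,\ti N)>0$. Lemma \ref{lem:CS} gives $\gamma\,b(L,L)\le(LH^{d-1})(L\ti H^{d-1})$. This is \eqref{eq:star} with $\La=\gamma\La_1/H^d$ and $\ep=\gamma\eta$.
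\end{proof}

\subsection{Reduction to smooth varieties}
\label{s34}

The support of a semistable sheaf may be singular, reducible and nonreduced. We deal with all three by a base change which turns it into a union of graphs. Embed $P$ in $\PP^N$ using $H$, with homogeneous coordinates $z_0,\ldots,z_N$.

\begin{dfn}
\label{dfn:split}
Let $Z\subseteq P$ be reduced, closed and of pure dimension $d$. A {\it splitting\/} of $Z$ consists of
\begin{itemize}
\item[(i)] a linear projection $p:\PP^N\dashrightarrow\PP^d$ whose centre misses $Z$;
\item[(ii)] a smooth projective variety $Y$ of dimension $d$, a surjection $h:Y\to\PP^d$, and an ample divisor $R$ with $T_Y(R)$ globally generated;
\item[(iii)] finitely many morphisms $f:Y\to Z$ with $p\circ f=h$, whose graphs cover $Z\times_{\PP^d}Y$ as a set.
\end{itemize}
The morphisms in (iii) are test maps, and $f^*H=h^*\cO(1)$.
\end{dfn}

\begin{lem}
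\label{lem:split}
Fix $r$. Every such $Z$ of degree at most $r$ has a splitting. The splittings can be chosen from finitely many families, in each of which $Y$ is smooth and projective over a base variety.
\end{lem}

\begin{proof}
Choose $p$; it is finite on $Z$. Let $F$ be a finite normal extension of $\K(\PP^d)$ into which the function field of each component of $Z$ embeds. Let $Y_0$ be the normalization of $\PP^d$ in $F$. Each embedding gives a surjection from $Y_0$ to a component of $Z$. The automorphisms of $F$ over $\K(\PP^d)$ permute these maps, and act transitively on each fibre of $Y_0\to\PP^d$. So the graphs cover $Z\times_{\PP^d}Y_0$. Take $Y\to Y_0$ to be a smooth projective alteration \cite[Th.~4.1]{deJo}.

By Chow's boundedness theorem \cite[Lem.~2.4]{Grot}, the sets $Z$ occur in a family over a base of finite type, with geometric fibres of pure dimension $d$. We may assume the base is a variety $T$. Construct a splitting of the geometric generic fibre. It is defined over a finite extension of $\K(T)$, so it extends over a variety $T'$ dominating $T$. The conditions of Definition \ref{dfn:split} are constructible, so they hold on all fibres after shrinking $T'$. This deals with a dense open subset of $T$, and noetherian induction completes the proof.
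\end{proof}

Fix $r$ and these splittings. Write $\ch(Rh_*\cO_Y)=\delta_0+\delta_1H+\delta_2H^2+\cdots$, so that $\delta_0=\deg h=\int_YH^d$. The $\delta_i$ are determined by the polynomial $\chi(\cO_Y(tH))$. By the lemma they take finitely many values, as do all intersection numbers of $f^*A,f^*B,R,c_1(Y),c_2(Y)$. Until the end of \S\ref{s35}, implied constants may depend on $r$ and on the data fixed so far, but not on the sheaf $X$.

Let $X$ be pure of dimension $d$ with $r(X)\le r$, and take the chosen splitting of its reduced support $Z$. Let $U\subseteq P$ be the complement of the centre of $p$. Then $p:U\to\PP^d$ is affine, and the algebra $\cB=p_*\cO_U$ is generated by the images of the maps $z_a:\cO(-1)\to\cB$. The sheaf $X$ corresponds to the $\cB$-module $V=p_*X$, which is torsion-free of rank $r(X)$ on $\PP^d$. We have $\mu(X)=\slo(V)+\frac12(d+1)$.

\begin{prop}
\label{prop:pieces}
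Suppose $X$ is $\mu$-semistable and $V$ is reflexive. There are $\slo$-semistable torsion-free sheaves $G_\nu$ on $Y$ of total rank $r(X)$, and maps $f_\nu$ from the splitting, such that $\slo(G_\nu)=\mu(X)+O(1)$ and
\begin{equation}
\sum_\nu\int_Yf_\nu^*\Om\cdot\ch(G_\nu)\td(Y)=\br{\Om(\delta_0+\delta_1H+\delta_2H^2),X}
\label{eq:pieces}
\end{equation}
for every homogeneous $\Om$ of degree at least $d-2$.
\end{prop}

\begin{proof}
Suppose two consecutive Harder--Narasimhan slopes of $V$ differ by more than 1. The corresponding step $V'\subset V$ has no nonzero map to $(V/V')(1)$. So it is preserved by every $z_a$, and defines a subsheaf of $X$ of larger slope. This is impossible, so $\slo_{\max}(V)\le\slo(V)+r$. By \eqref{eq:pull} the same holds for $W=h^*V/\text{torsion}$.

Now $W$ is an $h^*\cB$-module, that is, a sheaf on $U\times_{\PP^d}Y$. It is supported on the union of the graphs. Let $W'$ be a nonzero quotient module which is torsion-free over $Y$. Its stalk over the generic point of $Y$ has finite length, and so has a nonzero socle. Hence for some $f$ in the splitting the map
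\[
(z_a-f^*z_a)_{a=0}^N:W'\longrightarrow W'(H)^{\oplus(N+1)}
\]
has a nonzero kernel $G$. This is a sheaf on the graph of $f$, which we identify with $Y$. The quotient $W'/G$ embeds in $W'(H)^{\oplus(N+1)}$. So it is torsion-free, and $\slo_{\max}(W'/G)\le\slo_{\max}(W')+1$.

Starting from $W'=W$ and repeating, we exhaust $W$ in at most $r$ steps. Refine the resulting filtration by the Harder--Narasimhan filtrations of the kernels. Its factors $G_\nu$ are semistable sheaves on the graphs of maps $f_\nu$. Their slopes are at most $\slo(V)+2r$, and their average weighted by rank is $\slo(V)$. So they all lie within $2r^2$ of $\slo(V)$.

For \eqref{eq:pieces}, push the filtration forward along the proper map $U\times_{\PP^d}Y\to U$. This shows that $\sum_\nu[Rf_{\nu*}G_\nu]$ is the class of the complex of $\cB$-modules $Rh_*W$. Let $O\subseteq\PP^d$ be the open set where $V$ is locally free. Its complement has codimension at least 3, as $V$ is reflexive. Over $O$ we have $R^ih_*W=V\otimes R^ih_*\cO_Y$ as $\cB$-modules, and $V\otimes-$ is exact. Write $[Rh_*\cO_Y]=\sum_te_t[\cO(t)]$ in $K_0(\PP^d)$. Then
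\[
\textstyle\sum_\nu[Rf_{\nu*}G_\nu]-\sum_te_t[X(tH)]
\]
restricts to zero in the Grothendieck group of sheaves supported on $Z\cap p^{-1}(O)$. By the localization sequence it is a combination of sheaves of dimension at most $d-3$. Apply $\br{\Om,-}$ and \eqref{eq:RR}.
\end{proof}

\subsection{A Bogomolov inequality for two polarizations}
\label{s35}

\begin{thm}
\label{thm:bog}
In the situation of \S\ref{s33} there is a polynomial $\La$ of degree $d-2$ with the following property. For each $r$ there are $\ep',C>0$ such that every $\mu$-semistable sheaf $X$ of dimension $d$ with $r(X)\le r$ satisfies
\begin{equation}
2\br{\La,X}+\ep'\mu(X)^2\le\mu(X)\br{\ti H^{d-1},X}+C.
\label{eq:bog}
\end{equation}
\end{thm}

\begin{proof}
Take $\La,\ep$ from Proposition \ref{prop:div}. In case (b) the only possible support is $P$ itself, and we let $\mathcal F$ be the set of maps in one fixed splitting of it.

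The double dual of $V=p_*X$ is again a $\cB$-module. It corresponds to a $\mu$-semistable sheaf $X'\supseteq X$ with the same support and with $\dim X'/X\le d-2$. Passing to $X'$ can only increase $\br{\La,X}$, and leaves the other terms of \eqref{eq:bog} alone. So we may assume that $V$ is reflexive. Let $G_\nu,f_\nu$ be as in Proposition \ref{prop:pieces}. In terms indexed by $\nu$, classes are pulled back by $f_\nu$.

We first show that
\begin{equation}
\Delta(G_\nu)\La\ge-O(1).
\label{eq:Delta}
\end{equation}
Apply Theorem \ref{thm:langer} with $D_1=H$, and with integral multiples of the factors of $\La$ as the other $D_i$. The constants in that theorem take finitely many values. So if $\Delta(G_\nu)\La$ is sufficiently negative we obtain $\xi$ with $\xi^2\La>0$ and $\xi H\La\ge0$. Semistability gives $\xi H^{d-1}\le0$, so $L=\xi+sH$ has $LH^{d-1}=0$ for some $s\ge0$. But $L^2\La>0$, which contradicts \eqref{eq:star}. This proves \eqref{eq:Delta}.

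Put $n_\nu=\rk G_\nu$, $L_\nu=c_1(G_\nu)/n_\nu+\frac12c_1(Y)$ and $\ell^2=\sum_\nu\|L_\nu\|^2$. Then
\[
\ch(G_\nu)\td(Y)=n_\nu+n_\nu L_\nu+\Bigl(\frac{n_\nu L_\nu^2}2-\frac{\Delta(G_\nu)}{2n_\nu}+\frac{n_\nu(2c_2(Y)-c_1(Y)^2)}{24}\Bigr)+\cdots.
\]
Monomials $\Om$ of degree $d$ in $A,B$ have $0<\br{\Om,X}\le r$. So for a fixed $\Om$ of degree $d-1$, equation \eqref{eq:pieces} gives
\begin{equation}
\delta_0\br{\Om,X}=\textstyle\sum_\nu n_\nu L_\nu\Om+O(1)=O(1+\ell).
\label{eq:lin}
\end{equation}
In particular $\mu(X)=O(1+\ell)$. Taking $\Om=\La$ in \eqref{eq:pieces} and using \eqref{eq:Delta}--\eqref{eq:lin}, we find
\[
2\delta_0\br{\La,X}\le\textstyle\sum_\nu n_\nu L_\nu^2\La+O(1+\ell).
\]
Since $L_\nu H^{d-1}/\delta_0=\mu(X)+O(1)$, inequality \eqref{eq:star} yields
\[
L_\nu^2\La\le\mu(X)\,L_\nu\ti H^{d-1}-\ep\|L_\nu\|^2/\delta_0+O(\ell).
\]
Combining the last two inequalities with \eqref{eq:lin} for $\Om=\ti H^{d-1}$ gives
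\[
2\br{\La,X}\le\mu(X)\br{\ti H^{d-1},X}-\ep\ell^2/\delta_0^2+O(1+\ell).
\]
Up to a constant, half of the term in $\ell^2$ absorbs the error, and the other half dominates a fixed positive multiple of $\mu(X)^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\label{s36}

Let $X_1,\ldots,X_n$ be $\tau$-semistable sheaves whose classes $\al_i$ have sum $\al$ and $S(\al_1,\ldots,\al_n;\tau,\ti\tau)\ne0$. Polynomials of higher degree are smaller in our order. So Theorem \ref{thm:joyce}(i) gives $\dim\al_i\ge\dim\al_l\ge\dim\al$, and every $\al_i$ has dimension $d$. If $d=0$, no strict inequality in Definition \ref{dfn:S} can hold, so $n=1$ and we are done.

Let $d\ge1$. As $H$ is very ample, the $r(X_i)$ are positive integers with sum $r(\al)$, so $n\le r(\al)$. Inequality \eqref{eq:bog} holds for each $X_i$. For $d\ge2$ this is Theorem \ref{thm:bog}. For $d=1$ it holds with $\La=0$, since then $\mu(X)\br{1,X}=r(X)\mu(X)^2$.

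Write $\mu_i,\ti\mu_i,\ti r_i$ for the invariants of $X_i$, and put
\begin{equation}
h_i=\textstyle\sum_{j\le i}\ti r_j\bigl(\ti\mu_j-\ti\mu(\al)\bigr),\qquad\text{so that $h_0=h_n=0$.}
\label{eq:h}
\end{equation}
Definition \ref{dfn:S}(a) implies $\mu_i\le\mu_{i+1}$ and $h_i\ge0$, while (b) implies $\mu_i\ge\mu_{i+1}$ and $h_i\le0$. Summation by parts gives
\[
\sum_{i=1}^n\mu_i\ti r_i\bigl(\ti\mu_i-\ti\mu(\al)\bigr)=\sum_{i=1}^{n-1}(\mu_i-\mu_{i+1})h_i\le0.
\]
Adding the inequalities \eqref{eq:bog} for $X_1,\ldots,X_n$, we deduce
\[
2\br{\La,\al}+\ep'\textstyle\sum_i\mu_i^2\le\ti\mu(\al)\sum_i\ti r_i\mu_i+Cr(\al).
\]
As $0<\ti r_i\le\ti r(\al)$, this bounds all the $\mu_i$ in terms of $\al$.

By Theorem \ref{thm:bdd} the sheaves $X_1\oplus\cdots\oplus X_n$ form a bounded family. So they are $t_0$-regular for a fixed $t_0$, and so are their summands. For $t\ge t_0$ this gives $0\le\chi(X_i(tH))\le\chi(\al(tH))$, which leaves finitely many Hilbert polynomials for the $X_i$. By Theorem \ref{thm:bdd} again the $X_i$ form a bounded family. Hence there are finitely many tuples $(\al_1,\ldots,\al_n)$.

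The remaining assertions follow from Theorem \ref{thm:joyce}(ii), since $\rho(E,\ti E)$ is symmetric and $\rho_d$ is nonincreasing in $d$.

\section{Optimality of the constants}
\label{s4}

In this section $d\ge2$, $m=d+1$, and $\la>\rho_d$ is rational. The idea is to place line bundles on copies of the $\PP^{d-j}\times\PP^j$, in directions where \eqref{eq:square} is negative, so that their squares cancel. On a smooth $m$-fold they cancel only up to exceptional cycles. We absorb these using line bundles on exceptional divisors.

We use some standard facts about a smooth projective toric variety $P$ \cite{Dani}. Its Chow groups are spanned by invariant subvarieties, which are smooth transverse intersections of invariant divisors. An ample class is $\Q$-linearly equivalent to a strictly positive combination of all the invariant prime divisors. Call a class in $\CH^3(P)_\R$ {\it positive\/} if it is a strictly positive combination of all invariant subvarieties of codimension 3. This is an open condition.

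\subsection{The toric variety}
\label{s41}

We use the classical degeneration of the diagonal of $\PP^d\times\PP^d$. Give $\PP^d\times\PP^d\times\PP^1$ coordinates $[z_0,\ldots,z_d]$, $[w_0,\ldots,w_d]$ and $\theta$. Let $\bar P$ be the closure of the $m$-dimensional subtorus $\{w_i=\theta^iz_i\text{ for all }i\}$. For $0\le j\le d$ put
\[
\bar Z_j=\{z_i=0\text{ for }i<j,\ \ w_i=0\text{ for }i>j,\ \ \theta=0\}\cong\PP^{d-j}\times\PP^j.
\]

For $0\le k<d$ let $U_k\subset\bar P$ be the open set where $w_0\cdots w_kz_{k+1}\cdots z_d\ne0$ and $\theta\ne\infty$. Normalize $w_k=z_{k+1}=1$. Then on $U_k$ we have
\[
\theta=z_kw_{k+1},\qquad z_i=z_k\theta^{k-i}w_i\ \ (i<k),\qquad w_i=w_{k+1}\theta^{i-k-1}z_i\ \ (i>k+1).
\]
So $U_k\cong\K^2\times(\K^\times)^{d-1}$, with coordinates $z_k,w_{k+1}$ on $\K^2$. Its divisors $w_{k+1}=0$ and $z_k=0$ are open in $\bar Z_k$ and $\bar Z_{k+1}$ respectively. In particular $\bar P$ contains every $\bar Z_j$.

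Let $T$ be the union of the torus orbits of dimension at most $d-3$ in $\bigcup_j\bar Z_j$. It misses every $U_k$. Blow up $T$, normalize, and take a projective toric resolution which is an isomorphism over the smooth locus \cite[Th.~11.1.9]{CLS}. This gives a smooth projective toric variety $P$ and a map $\pi:P\to\bar P$ which is an isomorphism over the $U_k$. The set $\pi^{-1}(T)$ is a union of invariant prime divisors $D_1,\ldots,D_e$, with $e=0$ when $d=2$.

Let $Z_j$ be the strict transform of $\bar Z_j$. Let $A,B$ be the pullbacks of the hyperplane classes of the two factors $\PP^d$. Write $\equiv$ for equality in $\CH^3(P)_\Q$ modulo cycles supported on $\pi^{-1}(T)$.

\begin{lem}
\label{lem:rel}
For $0\le k\le d-2$ we have $A^2Z_k\equiv ABZ_{k+1}\equiv B^2Z_{k+2}$. Also $BZ_0=0$ and $B^2Z_1=A^2Z_{d-1}=0$.
\end{lem}

\begin{proof}
Let $W_k$ be the strict transform of $\bar Z_k\cap\bar Z_{k+1}$, for $0\le k<d$. The divisor of $z_k$ on $Z_k$ represents $AZ_k$. It is the sum of $W_k$ and invariant divisors $V$ which are exceptional for the birational toric morphism $Z_k\to\bar Z_k$. Each $\pi(V)$ is a product of coordinate subspaces, of dimension at most $d-2$. Cutting it by a coordinate that does not vanish identically on it gives a subset of $T$. So $AV\equiv BV\equiv0$.

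The same argument applies to the divisor of $w_{k+1}$ on $Z_{k+1}$, which represents $BZ_{k+1}$. Hence $A^2Z_k\equiv AW_k\equiv ABZ_{k+1}$ and $ABZ_{k+1}\equiv BW_{k+1}\equiv B^2Z_{k+2}$. The last statements are clear from $\bar Z_j\cong\PP^{d-j}\times\PP^j$.
\end{proof}

\subsection{Choosing the polarizations and line bundles}
\label{s42}

Let $R=R_1+\cdots+R_g$, where the $R_i$ are very ample and span $\CH^1(P)_\Q$. For rational $\ep>0$ put
\[
H=A+B+\ep R,\qquad\ti H=A+\la B+\ep R.
\]
These are ample. As $\ti H-H$ is nef and $\la H-\ti H$ is ample, $\rho(H,\ti H)\le\la$. For a prime divisor $Z$ and $L\in\CH^1(P)_\Q$ define
\[
u(Z,L)=LH^{d-1}Z/H^dZ,\qquad v(Z,L)=L\ti H^{d-1}Z.
\]

\begin{prop}
\label{prop:bundles}
For small $\ep$ there are prime divisors $Y_1,\ldots,Y_N$, not necessarily distinct, and line bundles $L_1,\ldots,L_N$ on $P$ such that, with $u_\nu=u(Y_\nu,L_\nu)$ and $v_\nu=v(Y_\nu,L_\nu)$:
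\begin{itemize}
\item[\rm(i)] $\Gamma=\sum_\nu L_\nu^2Y_\nu$ is positive;
\item[\rm(ii)] $0<u_1<\cdots<u_N$;
\item[\rm(iii)] $v_\nu+\cdots+v_N<0$ for $1\le\nu\le N$.
\end{itemize}
\end{prop}

\begin{proof}
We work with finite lists of triples $(s,Z,L)$, where $s>0$ is rational. The {\it cycle\/} of a list is $\sum sL^2Z$, and its {\it cost\/} is $\sum s\,u(Z,L)v(Z,L)$.

{\bf Step 1.} Take $\sigma>\sqrt{d+2}$ from Lemma \ref{lem:square}, and put $a_j=j+\sigma$ and $b_j=\la(d-j)$. Set $s_d=0$ and $s_{d-1}=1$, and define $s_{d-2},\ldots,s_0$ by
\begin{equation}
s_ka_k^2-2s_{k+1}a_{k+1}b_{k+1}+s_{k+2}b_{k+2}^2=0.
\label{eq:rec}
\end{equation}
We claim that $s_k>0$ and $s_ka_k\ge s_{k+1}b_{k+1}$ for $k<d$. This holds for $k=d-1$. If it holds for $k+1$, then $s_{k+2}b_{k+2}^2\le s_{k+1}a_{k+1}b_{k+1}$, as $b_{k+2}\le b_{k+1}$. So $s_ka_k^2\ge s_{k+1}a_{k+1}b_{k+1}\ge s_{k+1}a_kb_{k+1}>0$, which proves the claim.

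Begin with the triples $(s_j,Z_j,a_jA-b_jB)$ for $0\le j<d$. Equation \eqref{eq:rec} says that every $q_k$ in \eqref{eq:q} vanishes for $(x_j,y_j)=(a_j,-b_j)$. By Lemma \ref{lem:rel} the cycle of this list is $\equiv\sum_kq_kABZ_{k+1}=0$. As $\ep\to0$, its cost tends to
\[
\textstyle\sum_js_jM_j(a_j,-b_j)=\sum_js_j(M_j-C_j)(a_j,-b_j).
\]
The first square in \eqref{eq:square} vanishes at $(a_j,-b_j)$, and $\sigma^2>d+2$. So this limit is negative.

{\bf Step 2.} The cycle from Step 1 is a combination of invariant subvarieties of codimension 2 in the $D_i$. The class $R^2D_i$ is a strictly positive combination of all of those in $D_i$. So adding the triples $(s',D_i,R)$, for a large $s'$ independent of $\ep$, makes the cycle a nonnegative combination of invariant subvarieties.

These triples cost little. Since $\dim\pi(D_i)\le d-3$, we have $(A+\la B)^{d-2}D_i=0$, and hence $v(D_i,R)=O(\ep^2)$. Also $H^dD_i\ge\ep RH^{d-1}D_i$, so $0<u(D_i,R)\le1/\ep$. The added cost is therefore $O(\ep)$. Fix $\ep$ so small that the total cost is negative.

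Next add $(s'',D,R)$ for every invariant prime divisor $D$, with $s''>0$ small. The cycle is now positive, and the cost is still negative.

{\bf Step 3.} Both properties survive small changes of the classes $L$, so we may assume that every $u(Z,L)\ne0$. Replacing $(s,Z,L)$ by $(su^2,Z,L/u)$ changes neither cycle nor cost, and makes $u=1$. Scale the weights to be integers, and repeat each triple accordingly. This gives pairs $(Y_\nu,L_\nu)$ satisfying (i), with all $u_\nu=1$ and $\sum_\nu v_\nu<0$. Number them so that $v_1\ge\cdots\ge v_N$. Then (iii) holds. Replacing $L_\nu$ by $L_\nu+\nu\eta H$ for small rational $\eta>0$ gives (ii) and preserves (i) and (iii). Finally, multiply all $L_\nu$ by a common denominator.
\end{proof}

\subsection{Correcting the Chern character}
\label{s43}

Our sheaves will include the $\cO_{Y_\nu}(\pm tL_\nu)$ for large $t$. Their total class depends on $t$, and we cancel this dependence using ideal sheaves. The procedure is modelled on Gotzmann's representation of Hilbert polynomials \cite{Gotz}.

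\begin{lem}
\label{lem:fix}
For positive integers $t$ let $\beta(t)\in\CH^*(P)_\R$ have components $\beta_c$ in degree $c$. Suppose $\beta_c=0$ for $c<3$, $\beta_3=t^2\Gamma$ with $\Gamma$ positive, and $\beta_c=O(t^{c-1})$ for $c>3$. Then there is a finite list of prime divisors $F_i$, independent of $t$, and for $t\gg0$ there are closed subschemes $V_i(t)\subset F_i$ of codimension at least $3$ in $P$, such that $\beta(t)-\sum_i\ch(\cO_{V_i(t)})$ is bounded.
\end{lem}

\begin{proof}
We repeatedly subtract Chern characters of complete intersections, and keep the name $\beta$ for the remainder. A complete intersection of divisors $G_1,\ldots,G_c$ has Chern character $\prod_i(1-e^{-G_i})$. Each time, $G_1$ will be a prime divisor independent of $t$, and we add it to the list.

Write $\Gamma=\eta R^3+\sum_V\gamma_VV$ with $\eta,\gamma_V>0$, where $V=D\cap D'\cap D''$ runs over the invariant subvarieties of codimension 3. For each $V$, subtract the intersection of $D$, $tD'$ and $\lfloor\gamma_Vt\rfloor D''$. Then $\beta_3=\eta t^2R^3+O(t)$, and still $\beta_c=O(t^{c-1})$. So the following statement holds for $c=3$, with $a=\eta t^2$:
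\begin{itemize}
\item[$(*_c)$] The components of degree less than $c$ are bounded. For some $a=a(t)\to\infty$ we have $\beta_c=aR^c+o(a)$, and $\beta_{c+i}=o(a^{i+1})$ for $i\ge1$.
\end{itemize}

Suppose $(*_c)$ holds with $c\le m$. The monomials $R^I=R_{i_1}\cdots R_{i_c}$ span $\CH^c(P)_\R$, and each occurs in $R^c$ with coefficient at least 1. Write $\beta_c=aR^c+\sum_Ie_IR^I$ with $e_I=o(a)$, and set $n_0=\lfloor a-2-\max_I|e_I|\rfloor$. Then
\[
\beta_c=n_0R^c+\textstyle\sum_In_IR^I+O(1),
\]
with positive integers $n_0\sim a$ and $n_I=o(a)$. Subtract complete intersections of types $(R,\ldots,R,n_0R)$ and $(R_{i_1},\ldots,R_{i_{c-1}},n_IR_{i_c})$.

The component of degree $c$ is now bounded. In degree $c+1$ the first complete intersection has Chern character $-\frac12n_0^2R^{c+1}+O(a)$, and the others have $o(a^2)$. So the new $\beta_{c+1}$ is $a'R^{c+1}+o(a')$, where $a'=\frac12a^2$. For $i\ge1$ the new $\beta_{c+1+i}$ is $O(a^{i+2})=o\bigl((a')^{i+1}\bigr)$. Thus $(*_{c+1})$ holds. The lemma follows from $(*_{m+1})$.
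\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
\label{s44}

Take $P,H,\ti H,Y_\nu,L_\nu$ as above, and let $E,\ti E$ be line bundles which are multiples of $H,\ti H$. Put $X_\nu^\pm=\cO_{Y_\nu}(\pm tL_\nu)$. By Proposition \ref{prop:bundles}(i), Lemma \ref{lem:fix} applies to
\[
\beta(t)=\textstyle\sum_\nu(e^{tL_\nu}+e^{-tL_\nu}-2)(1-e^{-Y_\nu}).
\]
Let $I_1,\ldots,I_q$ be the ideal sheaves of the $V_i(t)$ in $\cO_{F_i}$. Number them in weakly increasing order of reduced Hilbert polynomial for $E$, and consider the sequence
\begin{equation}
X_N^-,\ \ldots,\ X_1^-,\ I_1,\ \ldots,\ I_q,\ X_1^+,\ \ldots,\ X_N^+.
\label{eq:seq}
\end{equation}
Each term is torsion-free of rank one on a prime divisor, and so is $\tau$-semistable. The sum of their Chern characters is bounded as $t\to\infty$, and lies in a lattice. Hence the total class takes a single value $\al$, of dimension $d$, for infinitely many $t$. Restrict to those $t$.

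We have
\[
\mu(X_\nu^\pm)=\pm tu_\nu+O(1),\qquad\br{\ti H^{d-1},X_\nu^\pm}=\pm tv_\nu+O(1).
\]
For the $I_i$ both quantities are $O(1)$, since $\dim V_i(t)\le d-2$. By Proposition \ref{prop:bundles}(ii), $\tau$ is weakly increasing along \eqref{eq:seq} when $t$ is large. Each proper partial sum $h_i$ in \eqref{eq:h} equals $-t(v_\nu+\cdots+v_N)+O(1)$ for some $\nu$, and this is positive for large $t$ by Proposition \ref{prop:bundles}(iii).

So Definition \ref{dfn:S}(a) holds at every position, and the coefficient $S$ of \eqref{eq:seq} is $\pm1$. As $\mu(X_N^+)\to\infty$, we obtain infinitely many different tuples of classes with sum $\al$. This proves Theorem \ref{thm:sharp}.

\section{Questions for further research}
\label{s5}

Theorems \ref{thm:main} and \ref{thm:sharp} locate the threshold, but do not cover the threshold itself.

\begin{prob}
For which $m\ge3$ can global finiteness fail on a smooth projective $m$-fold with $\rho(E,\ti E)$ exactly equal to $\rho_{m-1}$?
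\end{prob}

The extremal examples are sheaves supported on divisors. For torsion-free sheaves on a variety of dimension $m\ge3$, the proof of Proposition \ref{prop:div} uses only $\la<\omega^2$. It therefore gives finiteness in the larger range
\[
\rho(E,\ti E)<\Bigl(\frac{\sqrt m+1}{\sqrt m-1}\Bigr)^2.
\]
We have not shown that this second bound is optimal.

\begin{prob}
Find the best constant for classes of positive rank.
\end{prob}

\begin{thebibliography}{99}

\bibitem{CLS} D.A. Cox, J.B. Little and H.K. Schenck, {\it Toric varieties}, Graduate Studies in Math. 124, A.M.S., 2011.

\bibitem{Dani} V.I. Danilov, {\it The geometry of toric varieties}, Russian Math. Surveys 33 (1978), 97--154.

\bibitem{deJo} A.J. de Jong, {\it Smoothness, semi-stability and alterations}, Publ. Math. I.H.\'E.S. 83 (1996), 51--93.

\bibitem{Gotz} G. Gotzmann, {\it Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom eines graduierten Ringes}, Math. Z. 158 (1978), 61--70.

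\bibitem{GRT} D. Greb, J. Ross and M. Toma, {\it Variation of Gieseker moduli spaces via quiver GIT}, Geom. Topol. 20 (2016), 1539--1610.

\bibitem{Grot} A. Grothendieck, {\it Techniques de construction et th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert}, S\'eminaire Bourbaki 221, 1960/61.

\bibitem{Hart} R. Hartshorne, {\it Algebraic geometry}, Graduate Texts in Math. 52, Springer, 1977.

\bibitem{HuLe} D. Huybrechts and M. Lehn, {\it The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem{Joy3} D. Joyce, {\it Configurations in abelian categories. III. Stability conditions and identities}, Adv. Math. 215 (2007), 153--219.

\bibitem{Joy4} D. Joyce, {\it Configurations in abelian categories. IV. Invariants and changing stability conditions}, Adv. Math. 217 (2008), 125--204. math.AG/0410268.

\bibitem{JoSo} D. Joyce and Y. Song, {\it A theory of generalized Donaldson--Thomas invariants}, Mem. Amer. Math. Soc. 217 (2012), no.~1020. arXiv:0810.5645.

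\bibitem{Lan1} A. Langer, {\it Semistable sheaves in positive characteristic}, Ann. of Math. 159 (2004), 251--276; Addendum, 160 (2004), 1211--1213.

\bibitem{Lan2} A. Langer, {\it On boundedness of semistable sheaves}, arXiv:2107.03125, 2021.

\bibitem{Lan3} A. Langer, {\it Intersection theory and Chern classes on normal varieties II}, arXiv:2611.21118, 2026.

\bibitem{LiMa} Z. Liu and T. Mao, {\it Tilt-stability on singular schemes and Bogomolov--Gieseker-type inequalities}, arXiv:2605.13808, 2026.

\bibitem{MeRa} V.B. Mehta and A. Ramanathan, {\it Homogeneous bundles in characteristic $p$}, pages 315--320 in Lecture Notes in Math. 997, Springer, 1983.

\bibitem{PRT1} M. Pavel, J. Ross and M. Toma, {\it Uniform boundedness of semistable pure sheaves on projective manifolds}, arXiv:2403.12855, 2024.

\bibitem{PRT2} M. Pavel, J. Ross and M. Toma, {\it Generalized Bogomolov inequalities}, arXiv:2510.04663, 2025.

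\bibitem{Yosh} K. Yoshioka, {\it Chamber structure of polarizations and the moduli of stable sheaves on a ruled surface}, Internat. J. Math. 7 (1996), 411--431.

\end{thebibliography}

\end{document}
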